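\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qs}[thm]{Question}
\theoremstyle{definition}
\newtheorem{os}[thm]{Remark}

\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\V{{\mathcal V}}
\def\ara{\operatorname{ara}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{On the Arithmetical Rank of Segre Products\\ of Smooth Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ and $Y$ be smooth connected projective varieties of positive dimension, with $Y$ containing a line. We prove that the ideal of the Segre product $X\times Y\subseteq\PP^N$ has arithmetical rank $N-2$ or $N-1$, and that the rank is $N-1$ whenever $X$ or $Y$ is not simply connected. There is no restriction on the degrees, on the codimensions or on the characteristic. The upper bound comes from a general theorem on smooth varieties containing a line. Our equations are not homogeneous.
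\end{abstract}

\section{Introduction}

Cohomology often shows that a variety needs many equations. Producing as few equations as it predicts is a much harder matter, as the survey of Lyubeznik \cite{Ly1} illustrates. For a nonempty closed subset of $\PP^N$, the theorem of Eisenbud and Evans \cite{EE} provides $N$ equations. The difficulty begins when one tries to save one of them.

This paper deals with that problem for Segre products. The closest earlier results are the following.
\begin{enumerate}
\item Bruns and Schw\"anzl \cite{BS} proved that $\PP^n\times\PP^m\subseteq\PP^N$ has arithmetical rank $N-2$. B\u adescu and Valla \cite{BV} obtained the same number for rational normal scrolls.
\item Singh and Walther \cite{SW} found the value $N-1=4$ for $E\times\PP^1\subseteq\PP^5$, where $E$ is a smooth plane cubic. Song \cite{So} did the same for Fermat curves.
\item Varbaro \cite{Va} defined $X\times\PP^1$ by $N-1$ forms when $X\subseteq\PP^n$ is a hypersurface that some line meets in only one point. This covers smooth plane curves of degree $d\geq3$ with a $d$-flex, for which the bound is sharp, and general hypersurfaces of degree at most $2n-1$. He also obtained $N-2$ for conics and for some special hypersurfaces.
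\end{enumerate}
These constructions start from explicit equations of the factors. They suggest a problem in which no such equations are available.

\emph{Let $X\subseteq\PP^n$ be any smooth variety. How many polynomials are needed to define $X\times\PP^m$, and which property of $X$ governs that number?}

Our main result, Theorem \ref{main}, allows a more general second factor.

\emph{Let $X\subseteq\PP^n$ and $Y\subseteq\PP^m$ be smooth, connected and of positive dimension, and suppose that $Y$ contains a line. Put $N=nm+n+m$. Then the ideal of $X\times Y\subseteq\PP^N$ has arithmetical rank $N-2$ or $N-1$. If $X$ or $Y$ is not simply connected, the rank is $N-1$.}

Here are some consequences of the theorem and of its proof.
\begin{enumerate}
\item The arithmetical rank of $X\times\PP^m$ is $N-1$ for every smooth curve of positive genus and every abelian variety $X$, in every projective embedding.
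\item Of the three values $N-2$, $N-1$, $N$ allowed by \cite{Va}, the last occurs exactly when $X$ is disconnected (Corollary \ref{disc}).
\item Every smooth connected variety in $\PP^N$ of dimension at least $5$ that contains a line and is not simply connected has arithmetical rank $N-1$ (Corollary \ref{five}).
\end{enumerate}

Two limitations should be stated at once. Our equations are not homogeneous, so the upper bound is for $\ara$ and not for the homogeneous rank $\ara_h$. (The corresponding problem for $\ara_h$ and arbitrary varieties includes that of set-theoretic complete intersection curves in $\PP^3$; see \cite{Dj} for recent work on it.) Moreover, when both factors are simply connected, we do not decide in general between the two remaining values.

The lower bounds are collected in Section \ref{lower} and use known methods. The main new step is Proposition \ref{core}: the cone over the union of a line and a suitable curve meeting it is a set-theoretic complete intersection. From such a curve we climb to the whole variety through hypersurface sections. Several ingredients are borrowed. Projecting from a linear space contained in the variety goes back to \cite{EE}. A theorem of Boraty\'nski \cite{Bo} lets us ignore distant components. Correcting a determinant by taking powers is Ferrand's idea \cite{Fe}. The climbing argument is in the spirit of Mohan Kumar \cite{MK} and Lyubeznik \cite{Ly2}.

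\section{Preliminaries and lower bounds}\label{lower}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic and $R$ is the coordinate ring of $\AA^{N+1}$. For a closed set $V\subseteq\AA^{N+1}$, let $I(V)$ be its ideal and let $\ara V$ be the least number of elements of $R$ that generate $I(V)$ up to radical. If $Z\subseteq\PP^N$ is closed, $\widehat Z$ is its affine cone and $\ara Z=\ara\widehat Z$. Simple connectedness is meant in the \'etale sense.

The \'etale lower bounds of \cite{Va} are stated for homogeneous equations. The following variant applies to all equations.

\begin{lem}\label{etale}
Let $Z\subseteq\PP^N$ be closed and let $\ell$ be a prime different from $\operatorname{char}k$. If $H^j(\PP^N,\ZZ/\ell)\to H^j(Z,\ZZ/\ell)$ is not surjective, then $\ara Z\geq N-j$.
\end{lem}
\begin{proof}
Put $U=\PP^N\setminus Z$ and $U'=\AA^{N+1}\setminus\widehat Z$, and omit the coefficients. The hypothesis gives $H_c^{j+1}(U)\neq0$, so $H^{2N-j-1}(U)\neq0$ by Poincar\'e duality. Let $i\geq2N-j-1$ be maximal with $H^i(U)\neq0$. The Gysin sequence of the $\mathbb G_m$-torsor $U'\to U$ gives $H^{i+1}(U')\neq0$.

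On the other hand, $U'$ is a union of $\ara Z$ affine open sets of dimension $N+1$. By affine vanishing \cite[VI.7.2]{Mi} and Mayer--Vietoris, its cohomology vanishes above degree $N+\ara Z$. Hence $2N-j\leq N+\ara Z$.
\end{proof}

For nonabelian covers we use Cutkosky's local Lefschetz theorem \cite{Cu}, which rests on \cite{Fa}; the complex analytic counterpart is due to Hamm \cite{Ham}. It says that \emph{if $T$ is a complete regular local ring with residue field $k$, and a proper ideal $J$ is generated up to radical by at most $\dim T-3$ elements, then the punctured spectrum of $T/J$ is simply connected.}

\begin{prop}\label{low}
Let $Z\subseteq\PP^N$ be smooth, connected and of positive dimension.
\begin{enumerate}
\item If $Z$ is a Segre product of two varieties of positive dimension, then $\ara Z\geq N-2$.
\item If $Z$ is not simply connected, then $\ara Z\geq N-1$.
\end{enumerate}
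\end{prop}
\begin{proof}
(1) For large $\ell$, the hyperplane classes of the two factors are independent in $H^2(Z,\ZZ/\ell)$, as one sees by restricting them to a curve in each factor. Apply Lemma \ref{etale} with $j=2$.

(2) Let $Z'\to Z$ be a connected \'etale cover of degree at least $2$. The section ring of the pull-back of $\O_Z(1)$ is a normal graded domain, so its completion at the irrelevant ideal is a domain. Its punctured spectrum is therefore a connected nontrivial \'etale cover of the punctured spectrum of the completed local ring of $\widehat Z$ at the vertex. Cutkosky's theorem gives $\ara Z>(N+1)-3$.
\end{proof}

When $H^1(Z,\ZZ/\ell)\neq0$, as for curves of positive genus and abelian varieties, part (2) already follows from Lemma \ref{etale}.

\section{Upper bounds}\label{upper}

\subsection{Two lemmas on equations}

Boraty\'nski's theorem \cite{Bo} states that \emph{if $J$ is an ideal of a polynomial ring over a field and $J/J^2$ is generated by $r$ elements, then $J$ is generated up to radical by $r$ elements.} We use it in the following form.

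\begin{lem}\label{clopen}
If $V$ is open and closed in $\V(f_1,\dots,f_r)\subseteq\AA^{N+1}$, then $\ara V\leq r$.
\end{lem}
\begin{proof}
Write $(f_1,\dots,f_r)=J\cap J'$ with $J+J'=R$ and $\V(J)=V$. Then $J=(f_1,\dots,f_r)+J^2$.
\end{proof}

The next lemma lifts a bound from a hypersurface section.

\begin{lem}\label{lift}
Let $W\subseteq\AA^{N+1}$ be closed with $\dim W\leq r-2$. Let $g\in R$ and $V=W\cap\V(g)$. Suppose that $\ara V\leq r$, and that some $f_1,\dots,f_{r-1}\in I(W)$ define $W$ set-theoretically in a neighbourhood of $W\setminus V$. Then $\ara W\leq r$.
\end{lem}
\begin{proof}
Write $V=\V(a_1,\dots,a_r)$. The map $W\setminus\V(a_r)\to\AA^{r-1}$ with coordinates $-a_i/a_r$ is not surjective. So, after adding constant multiples of $a_r$ to the other $a_i$, we may assume that $P=\V(a_1,\dots,a_{r-1})$ satisfies $P\cap W=V$.

For large $\nu$ we have $g^\nu-a_r^\nu\in I(W)+I(P)$. Hence some $G\in R$ equals $g^\nu$ on $W$ and $a_r^\nu$ on $P$. Thus
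\[
V=W\cap\V(G)=\V(a_1,\dots,a_{r-1},G).
\]
A power of each $a_i$ is congruent modulo $G$ to some $b_i\in I(W)$. Then $V=\V(b_1,\dots,b_{r-1},G)$.

As in Lemma \ref{clopen}, there is an ideal $J\subseteq R_G$ with radical $I(W)R_G$ and with $J=(f_1,\dots,f_{r-1})+J^2$. Choose $\mu$ such that all $b_i^\mu\in J^2$, and set
\[
h_i=Gf_i+b_i^\mu\in I(W)\qquad(1\leq i\leq r-1).
\]
Then $J=(h_1,\dots,h_{r-1})+J^2$. A finitely generated idempotent ideal is principal, so $J=(h_1,\dots,h_{r-1},h_r)$ for some $h_r$. Multiplying $h_r$ by a power of $G$, we may assume $h_r\in G\cdot I(W)$.

Outside $\V(G)$ the polynomials $h_1,\dots,h_r$ define $W$. On $\V(G)$ they define $\V(b_1,\dots,b_{r-1},G)=V$.
\end{proof}

\subsection{A curve attached to a line}

\begin{prop}\label{core}
Let $L\subseteq\PP^N$ be a line, with $N\geq4$, and let $C\neq L$ be a smooth connected curve meeting $L$. Suppose that the projection from $L$ extends to a closed embedding $C\to\PP^{N-2}$. Then $\ara(L\cup C)\leq N-1$.
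\end{prop}

We first use $N-1$ forms to cut out the cylinder over the projected curve. The cylinder has codimension $N-3$, so two equations are spare, and they are measured by a vector bundle $\cE$ of rank $2$. We then add terms of high order along $L$ that use $\cE$ to cut $\widehat C$ out of the cylinder.

\begin{proof}
\emph{Step 1: the projected curve.} Put $r=N-1$ and $V=\widehat L\cup\widehat C$. Choose coordinates $x_1,\dots,x_r,s,t$ with $L=\{x=0\}$. Identify $C$ with its image $C'\subseteq\PP^{r-1}$. Let $\O(1)$ be the hyperplane bundle of $C'$, and let $\delta$ be its degree.

The scheme $D=C\cap L$ is an effective divisor on $C$ of degree $\varepsilon>0$. Let $a$ be the canonical section of $\O(D)$. The coordinates $s,t$ restrict to sections $\sigma,\tau$ of $\O(1)\otimes\O(D)$ with no common zero on $D$. A nonzero $x\in\widehat{C'}$ determines a point of $C$ and trivializes the fibre of $\O(1)$ there. With this convention, for $x\neq0$,
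\begin{equation}\label{graph}
(x,s,t)\in V\iff x\in\widehat{C'},\quad as=\sigma,\quad at=\tau.
\end{equation}

Let $f=(f_1,\dots,f_r)$ be general forms in $x$ of large degree $d$ vanishing on $C'$. They have no other common zero in $\PP^{r-1}$. They also generate the conormal bundle of $C'$: it has rank $r-2$, so failure would occur in codimension $3$. Thus $f$ generates the ideal of $\widehat{C'}$ away from the origin, and its Jacobian matrix has constant rank $r-2$ along $C'$. The image $\cN$ and the cokernel $\cE$ of this matrix give an exact sequence of bundles on $C$,
\[
0\to\cN\to\O^r\to\cE\to0,\qquad\operatorname{rank}\cE=2.
\]

\emph{Step 2: some line bundles.} For positive integers $e_1,e_2,e_3$ put
\[
u=(e_2+e_3)\varepsilon,\qquad q=e_3\delta,\qquad b=2e_2\delta-e_1.
\]
Writing tensor products as products, define
\[
\cM=\O(u)\O(-qD),\quad\cG=\cM^2\O(-bD),\quad
\cA=(\det\cE)^{-1}\cG^{-4},\quad\cB=(\det\cE)\,\cG^3.
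\]
Then $\deg\cG=e_1\varepsilon$ and $\deg\cM=e_2\varepsilon\delta$, and
\begin{equation}\label{dets}
\cA^3\cB^4=\det\cE,\qquad\cA\cB\cM^2=\O(bD).
\end{equation}
The degrees of $\cA$ and $\cB$ depend only on $e_1$, and that of $\cM$ only on $e_2$. A fixed bundle on $C$ becomes globally generated, with vanishing $H^1$, after twisting by \emph{any} line bundle of sufficiently large degree. We can therefore make the following choices, in this order.
\begin{enumerate}
\item Choose $e_1$ so that $\cE^\vee\cB^4$ is globally generated and $H^1(\cB\cA^{-1})=0$.
\item Choose $e_2$ so that $b>0$, $\deg\cM\geq2g(C)+1$, the bundle $\cA\cM$ is globally generated, and
\[
H^1(\cN\cM^3)=H^1(\cN\cM^4)=H^1(\cA^3\cM^4)=0.
\]
\item Choose $e_3$ so that $u>4b+d$ and $k[x]_i\to H^0(\O(i))$ is onto for all $i\geq u$.
\end{enumerate}

A general section of the rank $2$ bundle $\cE^\vee\cB^4$ vanishes nowhere. By \eqref{dets} we obtain an exact sequence
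\begin{equation}\label{ext}
0\to\cA^3\to\cE\to\cB^4\to0.
\end{equation}
Choose general $\alpha_1,\alpha_2\in H^0(\cA\cM)$. They have no common zero, and $\alpha_1\sigma^q+\alpha_2\tau^q$ vanishes nowhere on $D$. Their Koszul complex gives
\[
0\to\cB\cA^{-1}\to(\cB\cM)^{\oplus2}\to\O(bD)\to0.
\]
Since $H^1(\cB\cA^{-1})=0$, there are $\beta_1,\beta_2\in H^0(\cB\cM)$ with
\begin{equation}\label{cramer}
\alpha_1\beta_2-\alpha_2\beta_1=a^b.
\end{equation}

\emph{Step 3: the equations.} Let $\gamma$ run through a basis of $H^0(\cM)$. The coefficient of $s^i$ in $\gamma(as-\sigma)^q$ is a section of $\O(u+q-i)$, so it lifts to a form in $x$ of degree $u+q-i\geq u$. Lifting all the coefficients gives a polynomial $w_{\gamma,1}\in R$. In the same way $\gamma(at-\tau)^q$ gives $w_{\gamma,2}\in R$. Let $w$ denote the list of all these polynomials. Since $\cM$ is globally generated, \eqref{graph} shows that
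\begin{equation}\label{fw}
w_{\gamma,i}\in(x_1,\dots,x_r)^u,\qquad\V(f,w)=V.
\end{equation}

For indeterminates $\zeta_1,\zeta_2$ put
\[
\lambda_1=\alpha_1\zeta_1+\alpha_2\zeta_2,\qquad\lambda_2=\beta_1\zeta_1+\beta_2\zeta_2.
\]
The cubic form $\lambda_1^3$ has coefficients in $H^0(\cA^3\cM^3)\subseteq H^0(\cE\cM^3)$. By choice (2), it lifts along $\O^r\to\cE$ to a cubic form $\Phi(\zeta)$ with coefficients in $H^0(\cM^3)^r$. Likewise $\lambda_2^4$ lifts along $\O^r\to\cE\to\cB^4$ to a quartic form $\Psi(\zeta)$ with coefficients in $H^0(\cM^4)^r$.

Because $\deg\cM\geq2g(C)+1$, the maps $\operatorname{Sym}^iH^0(\cM)\to H^0(\cM^i)$ are onto \cite{Mum}. So the entries of $\Phi$ and $\Psi$ can be written as forms of degrees $3$ and $4$, with coefficients in $k$, in the products $\gamma\zeta_i$. Substituting $w_{\gamma,i}$ for $\gamma\zeta_i$ gives vectors $h',h''\in R^r$. Set $h=h'+h''$.

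The $r$ entries of $f+h$ vanish on $V$. By Lemma \ref{clopen}, it suffices to prove that $V$ is open in $\V(f+h)$.

\emph{Step 4: reduction to an arc.} Suppose it is not. Then a component of $\V(f+h)$ meets $V$ without being contained in it. Normalizing a curve in that component, we find $(x,s,t)\in k[[\varpi]]^{N+1}$ satisfying $f+h=0$, with closed point in $V$ and generic point outside $V$. For a vector of power series, $\ord$ denotes the least order of an entry.

Since $x\neq0$, we can write $x=\varpi^\mu\xi$ with $\mu\geq0$ and $\xi(0)\neq0$. Put $\theta=\ord w(x,s,t)$. This number is finite: otherwise $h$, and hence $f$, would vanish on the arc, contrary to \eqref{fw}. Also by \eqref{fw}, $\theta>0$ and $\theta\geq u\mu$. Whether or not $\mu=0$, choice (3) gives
\begin{equation}\label{big}
\theta>(4b+d)\mu.
\end{equation}

Put $\rho=3\theta-d\mu$, so that $\rho>\theta$. As $\ord h(x,s,t)\geq3\theta$, we have $f(\xi)\equiv0\pmod{\varpi^\rho}$. The scheme defined by $f$ is smooth away from the origin. Hence there is $\xi'\equiv\xi\pmod{\varpi^\rho}$ with $f(\xi')=0$. Put $x'=\varpi^\mu\xi'$. Then $w(x',s,t)\equiv w(x,s,t)\pmod{\varpi^\rho}$, so $\ord w(x',s,t)=\theta$. Since $h$ has only terms of degrees $3$ and $4$ in $w$,
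\[
h(x',s,t)\equiv h(x,s,t)\pmod{\varpi^{2\theta+\rho}}.
\]
Moreover, Taylor's formula gives
\[
-h(x,s,t)=\varpi^{d\mu}f(\xi)\equiv\varpi^{d\mu}\,df_{\xi'}(\xi-\xi')\pmod{\varpi^{d\mu+2\rho}},
\]
and $d\mu+2\rho=3\theta+\rho$.

Pull all bundles back along the arc of $C$ defined by $\xi'$. The vector $df_{\xi'}(\xi-\xi')$ lies in $\cN$. Therefore the image $\bar h=\bar h'+\bar h''$ of $h(x',s,t)$ in $\cE$ satisfies
\begin{equation}\label{small}
\ord\bar h\geq2\theta+\rho=5\theta-d\mu>4(\theta+b\mu),
\end{equation}
where the last inequality is \eqref{big}.

\emph{Step 5: the contradiction.} Trivialize $\O(1)$ along the arc by $\xi'$, and choose trivializations of $\O(D)$ and $\det\cE$. The sections of Step 2 become power series. We have $w_{\gamma,i}(x',s,t)=\gamma\zeta_i$, where now
\[
\zeta_1=\varpi^{u\mu}(as-\varpi^\mu\sigma)^q,\qquad
\zeta_2=\varpi^{u\mu}(at-\varpi^\mu\tau)^q.
\]
Some $\gamma$ is a unit, so $\ord(\zeta_1,\zeta_2)=\theta$. We claim that
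\begin{equation}\label{loss}
\min(\ord\lambda_1,\ord\lambda_2)\leq\theta+b\mu.
\end{equation}
If $\ord a\leq\mu$, this follows from \eqref{cramer}, which puts $a^b\zeta_1$ and $a^b\zeta_2$ in the ideal $(\lambda_1,\lambda_2)$. If $\ord a>\mu$, the closed point of the arc lies in $D$, and
\[
(\zeta_1,\zeta_2)\equiv(-1)^q\varpi^{(u+q)\mu}(\sigma^q,\tau^q)\pmod{\varpi^{(u+q)\mu+1}}.
\]
Since $\alpha_1\sigma^q+\alpha_2\tau^q$ is then a unit, $\ord\lambda_1=\theta$. This proves \eqref{loss}.

By construction, $\bar h'=\lambda_1^3$ lies in the subbundle $\cA^3$ of \eqref{ext}, and $\bar h$ maps to $\lambda_2^4$ in $\cB^4$. So \eqref{small} gives $\ord\lambda_2>\theta+b\mu$, and \eqref{loss} forces $\ord\lambda_1\leq\theta+b\mu$. Using \eqref{big} once more,
\[
\ord\bar h'\leq3\theta+3b\mu<4\theta\leq\ord\bar h''.
\]
Thus $\ord\bar h<4\theta$, contradicting \eqref{small}.
\end{proof}

\subsection{Smooth varieties containing a line}

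Let $Z\subseteq\PP^N$ be smooth and connected, let $L\subseteq Z$ be a line, and let $\pi:Z\setminus L\to\PP^{N-2}$ be the projection from $L$. If $Z$ is a surface, $\pi$ extends to a morphism on $Z$ with $\pi^*\O(1)=\O_Z(H-L)$, where $H$ is a hyperplane section. We call $(Z,L)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item $\dim Z\geq3$, and $d\pi$ has rank at least $3$ at some point;
\item $\dim Z=2$, the morphism $\pi$ is birational onto its image, and $d\pi$ vanishes at only finitely many points.
\end{enumerate}
The fibres of $\pi$ lie in planes, so $\ker d\pi$ has dimension at most $2$. Hence every pair with $\dim Z\geq5$ is admissible.

\begin{thm}\label{line}
If $(Z,L)$ is admissible and $Z$ has codimension at least $4$ in $\PP^N$, then $\ara Z\leq N-1$.
\end{thm}

For surfaces we need an application of Ferrand's doubling \cite{Fe}; compare Murthy's work on affine surfaces \cite{Mur}.

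\begin{lem}\label{double}
Let $S\subseteq\PP^N$ be a smooth connected surface of codimension $c\geq3$, and let $S^\circ\subseteq S$ be a dense open set. There is a finite set $B\subseteq S^\circ$ with the following property. For every form $g$ of positive degree vanishing on $B$, some $c$ elements of $I(\widehat S)$ define $\widehat S$ set-theoretically in a neighbourhood of $\widehat S\setminus\V(g)$.
\end{lem}
\begin{proof}
Twist the conormal bundle of $S$ so that it is globally generated. Then $c-1$ general sections are independent outside a finite set, and two general sections of its determinant have finitely many common zeros. Both sets avoid $S\setminus S^\circ$, which has dimension at most $1$. Let $B$ be their union.

Put $I=I(\widehat S)R_g$ and $T=R_g/I$. Then $I/I^2\cong T^{c-1}\oplus K$, where $K$ is an invertible module generated by two elements. The same is true of $K^{\otimes2}$, so
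\[
K\oplus K^{-1}\cong T^2,\qquad K\oplus K\cong T\oplus K^{\otimes2},\qquad K^{\otimes2}\oplus K^{\otimes-2}\cong T^2.
\]
In particular $I/I^2\cong T^{c-3}\oplus K\oplus K\oplus K^{-1}$. Let $J$ be the kernel of the projection $I\to K^{-1}$, so that $I^2\subseteq J\subseteq I$. Since $I^2/I^3=\operatorname{Sym}^2(I/I^2)$, we have $I^2/IJ\cong K^{\otimes-2}$. The module $J/I^2$ is projective over $T$, and therefore
\[
J/IJ\cong T^{c-3}\oplus K\oplus K\oplus K^{\otimes-2}\cong T^c.
\]
By Nakayama's lemma, lifts of a basis generate $J$ near $\V(I)$. It remains only to clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
We use induction on $j=\dim Z$. Lemma \ref{lift} will be applied with $r=N-1$ and $W=\widehat Z$. Its condition $j+1\leq r-2$ is our hypothesis on the codimension.

\emph{The case $j=2$.} Let $Z^\circ$ be the inverse image of a dense open subset of $\pi(Z)$ over which $\pi$ is an isomorphism. Choose $B\subseteq Z^\circ$ by Lemma \ref{double}. For large $\nu$, let $C$ be a general member of $|\nu(H-L)|$ containing $B$. We show that $\pi$ embeds $C$.

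Let $Z\to\bar Z\to\pi(Z)$ be the Stein factorization. The first map is an isomorphism outside a finite set $F\subseteq\bar Z$, and $H-L$ comes from an ample divisor on the normal surface $\bar Z$. So $C$ avoids the inverse image of $F$, and it is smooth and connected by Bertini's theorem.

Consider the subschemes of length $2$ of $\bar Z\setminus F$ that $\pi$ maps to a reduced point. They lie outside $Z^\circ$, on a set of dimension at most $1$ where $\pi$ is quasi-finite. Hence the reduced ones form a family of dimension at most $1$. So do the nonreduced ones, because $d\pi$ vanishes at only finitely many points. For large $\nu$, each of these subschemes imposes two conditions on the divisors containing $B$. Thus $C$ contains none of them, and $\pi|_C$ is a closed embedding.

For large $\nu$, the divisor $C+\nu L$ is cut out on $Z$ by a form $g$. It is therefore connected, so $C$ meets $L$. Proposition \ref{core} gives $\ara(L\cup C)\leq N-1$. Since $g$ vanishes on $B$, Lemmas \ref{double} and \ref{lift} give $\ara Z\leq N-1$.

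\emph{The case $j\geq3$.} Take general forms $f_1,\dots,f_{N-2}$ of large degree vanishing on $Z$. Let $\Gamma\subseteq Z$ be the locus where they fail to generate the conormal bundle, which has rank $N-j$. Among matrices of size $(N-j)\times(N-2)$, those of corank $1$ form a smooth stratum of codimension $j-1$, and those of higher corank have codimension $2j$. Forms of large degree generate the first order jets of the twisted conormal bundle. The usual dimension count therefore shows, in any characteristic, that $\Gamma$ is empty or a smooth curve disjoint from $L$.

Choose $z\in Z\setminus(L\cup\Gamma)$ at which $d\pi$ has rank at least $3$. If $j=3$, then $\pi$ is generically finite. In that case we also require that the fibre through $z$, in the blow-up of $Z$ along $L$, be finite and avoid $\Gamma$ and the exceptional divisor.

Let $g$ be a general form of large degree vanishing on $L\cup\Gamma\cup\{z\}$, and let $Z'$ be the divisor it cuts out on $Z$. Away from this base locus the first order jet of $g$ is arbitrary. Along $L\cup\Gamma$ its differential is an arbitrary conormal vector, in a space of dimension $j-1\geq2$, and at $z$ its differential is arbitrary. Hence $Z'$ is smooth. It is connected because it is ample.

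We claim that $(Z',L)$ is admissible. If $j\geq4$, then $T_zZ'$ is a general hyperplane of $T_zZ$, so $d\pi$ still has rank at least $3$ on it.

Let $j=3$. The surface $Z'$ avoids the other points of the fibre through $z$. So $\pi|_{Z'}$ has a fibre consisting of one reduced point, and it is birational onto its image. Its differential can vanish at $y\notin L$ only if $\ker d\pi_y\subseteq T_yZ$ has dimension $2$ and equals $T_yZ'$. The points with such a kernel form a set of dimension at most $2$ not containing $z$. At a point of this set, tangency to the kernel imposes three conditions on $g$ if $y\notin\Gamma$, and at least one if $y\in\Gamma$. So it occurs at only finitely many points.

Finally, fix $y\in L$. Choose linear forms $x_1,x_2$ that generate the ideal of $L$ in $Z$ at $y$. Locally $g=g_1x_1+g_2x_2$, where $g_1$ and $g_2$ have general first order jets at $y$. On $Z'$ the coordinate $x_2/x_1$ of $\pi$ equals $-g_1/g_2$, whose differential at $y$ is nonzero. So the differential of $\pi|_{Z'}$ has only finitely many zeros on $L$ as well. The claim follows.

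By induction $\ara Z'\leq N-1$. Since $\Gamma\subseteq Z'$, the forms $f_1,\dots,f_{N-2}$ define $\widehat Z$ near $\widehat Z\setminus\widehat{Z'}$. Lemma \ref{lift} completes the proof.
\end{proof}

\begin{cor}\label{five}
Let $Z\subseteq\PP^N$ be a smooth connected variety of dimension at least $5$ that contains a line and is not simply connected. Then $\ara Z=N-1$.
\end{cor}
\begin{proof}
A variety with $2\dim Z>N$ is simply connected \cite{FH}. So $Z$ has codimension at least $5$, and Theorem \ref{line} and Proposition \ref{low} apply.
\end{proof}

\subsection{The defining equations of Segre products}

\begin{thm}\label{main}
Let $X\subseteq\PP^n$ and $Y\subseteq\PP^m$ be smooth connected varieties of positive dimension, and suppose that $Y$ contains a line. Let $Z=X\times Y\subseteq\PP^N$ be their Segre product, where $N=nm+n+m$. Then
\[
N-2\leq\ara Z\leq N-1.
\]
If $X$ or $Y$ is not simply connected, then $\ara Z=N-1$.
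\end{thm}
\begin{proof}
A nontrivial connected \'etale cover of a factor gives one of $Z$. By Proposition \ref{low}, only the upper bound needs proof.

Each additional ambient coordinate costs one linear equation, so we may assume that $X$ and $Y$ span $\PP^n$ and $\PP^m$. If both are linear, then $\ara Z=N-2$ by \cite{BS}. If only $X$ is linear, we exchange the factors. Thus we may assume that $X$ is not linear and that $Y$ contains a line $\Lambda$. The codimension of $Z$ is at least $nm+1$, which is at least $4$ unless $n=2$ and $m=1$.

In that small case $X$ is a plane curve $F=0$, and we write the points of $\AA^6$ as pairs $(u,v)$ of vectors in $k^3$. Choose a vector of forms $G$ with $u\cdot G(u)=F(u)$, and consider the four equations
\[
u\times v=F(u)G(u),\qquad F(v)=0.
\]
Taking the scalar product with $u$ gives $F(u)^2=0$. So the equations are equivalent to $u\times v=0$ and $F(u)=F(v)=0$, which define $\widehat Z$.

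In the other cases we apply Theorem \ref{line} to $L=\{p\}\times\Lambda$, for a suitable $p\in X$. Let $\pi_p$ be the projection of $X$ from $p$. The projection $\pi$ from $L$, followed by a further linear projection, is $\pi_p\times\operatorname{id}_Y$ in its Segre embedding.

Suppose $\dim Z\geq3$. Fix $x\in X$ and choose $p\in X$ outside the embedded tangent space at $x$; this is possible because $X$ is not linear. Then $d\pi_p$ is injective at $x$. Hence $d\pi$ is injective at the points of $\{x\}\times Y$, and $(Z,L)$ is admissible.

Suppose $\dim Z=2$. Then $Y=\PP^1$ and $X$ is a nonplanar curve. Here $\pi=\pi_p\times\operatorname{id}$, whose differential never vanishes. A general secant of $X$ meets it in only two points, in any characteristic: project $X$ isomorphically to $\PP^3$ and use \cite[IV.3.8--3.10]{Har}. A general secant is also not tangent to $X$. Thus $\pi_p$ is birational onto its image for general $p$, and $(Z,L)$ is admissible.
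\end{proof}

\begin{cor}\label{disc}
Let $X\subseteq\PP^n$ be smooth of pure positive dimension, and let $m\geq1$. Then $\ara(X\times\PP^m)=N$ if and only if $X$ is disconnected.
\end{cor}
\begin{proof}
The bound $N$ always holds by \cite{EE}. If $X$ is disconnected, it is attained by Lemma \ref{etale} with $j=0$. If $X$ is connected, apply Theorem \ref{main}.
\end{proof}

\begin{os}
Local cohomology alone does not predict the value in Theorem \ref{main}. Let $X$ be an Enriques surface in characteristic $0$, in any embedding. Since $X\times\PP^m$ has first Betti number $0$, its ideal has cohomological dimension at most $N-2$ by \cite[Theorem 2.4]{Va}. Its arithmetical rank is $N-1$.
\end{os}

For a curve $X$ of positive genus, Theorem \ref{main} determines $\ara(X\times\PP^m)$. In genus zero, Varbaro's argument for conics \cite[Theorem 3.11]{Va} extends as follows.

\begin{prop}\label{rational}
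Let $X\subseteq\PP^n$ be a smooth rational curve with $\ara X=n-1$. Then $\ara(X\times\PP^m)=N-2$ for every $m\geq1$.
\end{prop}
\begin{proof}
Regard a point of $\AA^{N+1}$ as a matrix with columns $u_0,\dots,u_m$. With $(m+1)(n-1)$ equations we can require every column to lie in $\widehat X$.

For large $e$, a multiple of the diagonal of $X\times X\cong\PP^1\times\PP^1$ is cut out by a form $Q$ of bidegree $(e,e)$. Add the $2m-1$ equations
\[
\sum_{i<j,\ i+j=l}Q(u_i,u_j)=0\qquad(1\leq l\leq2m-1).
\]
They hold when the matrix has rank at most $1$. If the rank is larger, let $u_i$ be the first nonzero column, and let $u_j$ be the first column that is not a multiple of $u_i$. Then $Q(u_i,u_j)$ is the only nonzero term in the equation with $l=i+j$, so that equation fails. We have used $N-2$ equations in all, and Proposition \ref{low} gives the reverse inequality.
\end{proof}

Proposition \ref{rational} is consistent with the fundamental group being the only obstruction to saving a second equation. We have not proved that it is.

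\begin{qs}
In the setting of Theorem \ref{main}, is $\ara(X\times Y)=N-2$ whenever $X$ and $Y$ are simply connected? Can the equations in Theorem \ref{main} be chosen homogeneous?
\end{qs}

\end{document}
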